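\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs,enumitem,algorithm,algpseudocode}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\AS}{\mathsf{AS}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\lle}{\leq_{\mathsf{lex}}}
\newcommand{\lge}{\geq_{\mathsf{lex}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Obj}{\boldsymbol{\Omega}}
\newcommand{\cc}[1]{\mathsf{#1}}
\newcommand{\qee}{\hfill$\triangle$}

\begin{document}
\title{Stochastic Games with Lexicographic Objectives Are PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
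\titlerunning{Lexicographic Stochastic Games Are PSPACE-Complete}
\institute{}
\maketitle

\begin{abstract}
We consider turn-based stochastic games in which one player maximizes, and the other minimizes, a vector of probabilities in the lexicographic order. For reachability and safety objectives, Chatterjee, Katoen, Weininger and Winkler showed that the decision problem is $\cc{PSPACE}$-hard and lies in $\cc{NEXPTIME}\cap\cc{coNEXPTIME}$. They left open its exact complexity and the case of parity objectives. We settle both questions. The problem is $\cc{PSPACE}$-complete, and it stays so when every objective is an arbitrary Boolean combination of reachability and B\"uchi conditions. This holds although the value can have exponentially many bits, as we show by an example. We prove determinacy, with deterministic optimal strategies, for all $\omega$-regular and all prefix-independent Borel objectives; for general Borel objectives it fails. Finally, a reduction to simple stochastic games and the recent quasipolynomial algorithms for them give $\cc{EXPTIME}$-completeness for objectives given by deterministic parity automata and $\cc{2EXPTIME}$-completeness for LTL.
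\end{abstract}

\section{Introduction}

\emph{Simple stochastic games (SGs)}~\cite{Con92} model a system that faces both an adversary and chance. Two players, $\Max$ and $\Min$, choose actions in a finite state space, and each action determines a distribution over successor states. $\Max$ wants the resulting path to have a given property with high probability, and $\Min$ wants the opposite. Markov decision processes (MDPs) are the one-player case.

A specification usually has several requirements of unequal importance. A \emph{lexicographic} objective ranks them: the probability of the first is optimized, the second breaks ties, and so on. Chatterjee, Katoen, Weininger and Winkler~\cite{CKWW20} introduced SGs with lexicographic reachability and safety objectives. They proved that these games are determined, and that comparing the value with a given vector is $\cc{PSPACE}$-hard and in $\cc{NEXPTIME}\cap\cc{coNEXPTIME}$. They asked whether the problem is in $\cc{PSPACE}$, and pointed to an obstacle: the value depends on exponentially many subgames, so it might be too long to write down. They also asked about more general objectives, such as parity. The journal version~\cite{CKMWW23} has the same bounds, and it treats $\omega$-regular objectives for MDPs only.

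In this work we answer both questions. Our contributions are the following; see also Table~\ref{tab}.
\begin{itemize}
\item \emph{Computational complexity.} The decision problem is $\cc{PSPACE}$-complete. The upper bound allows any Boolean combination of reachability and B\"uchi conditions in each coordinate, and so covers parity, Rabin, Streett and Muller objectives (Theorem~\ref{thm:pspace}).
\item \emph{Bit complexity.} The suspected obstacle is real. In an MDP with $O(n)$ states and $n+1$ objectives, the value can need $\Theta(2^n)$ bits (Theorem~\ref{thm:bits}).
\item \emph{Determinacy.} If every objective is Borel and has finitely many residuals, then the game is determined and both players have deterministic optimal strategies (Theorem~\ref{thm:det}). This includes all $\omega$-regular and all prefix-independent Borel objectives. The condition on residuals cannot be dropped.
\item \emph{Automata and logic.} For $\omega$-regular objectives finite memory suffices, and the problem reduces to a single reachability game. This gives tight bounds for deterministic parity automata and for LTL (Theorem~\ref{thm:aut}).
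\end{itemize}

\begin{table}[t]
\centering
\caption{The decision problem for $n$ objectives and input length $L$. The upper bounds marked $*$ use the recent preprints~\cite{OAI26,SF26}; no other result depends on them.}\label{tab}
\smallskip
\begin{tabular}{@{}l@{\quad}l@{}}
\toprule
Objectives & Complexity\\
\midrule
Reachability and safety, $n=O(\log L)$ & equivalent to one reachability objective\\
Reachability and safety & $\cc{PSPACE}$-complete\\
Boolean combinations of reachability, B\"uchi & $\cc{PSPACE}$-complete\\
Deterministic parity automata & $\cc{EXPTIME}$-complete$^*$\\
LTL formulas & $\cc{2EXPTIME}$-complete$^*$\\
\bottomrule
\end{tabular}
\end{table}

\smallskip\noindent\emph{Technical contribution.}
As in~\cite{CKWW20}, we split the game into stages according to what has been visited. We express the value of a stage as a maximum of minima of affine functions of the values of later stages. These functions are indexed by short combinatorial \emph{certificates}, whose validity does not depend on the values of later stages. This independence lets us pass from real payoffs to the lexicographic order. It also turns the whole game into an arithmetic circuit of polynomial depth, which we evaluate one bit at a time without ever storing a value.

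\paragraph{Related work.}
We discuss (a)~several objectives, (b)~prefix-independent objectives, and (c)~algorithmic tools.

(a) Generalized reachability is $\cc{PSPACE}$-complete for non-stochastic games \cite{FH10} and for almost-sure satisfaction in MDPs~\cite{RRS17}. Graf, Lin and Majumdar~\cite{GLM26} prove $\cc{PSPACE}$-completeness for conjunctions of almost-sure and positive reachability and safety objectives in SGs. Bruy\`ere, Hautem and Raskin~\cite{BHR18} classify non-stochastic lexicographic games with $\omega$-regular objectives. All these problems are qualitative, so long numbers do not arise.

(b) Reducing a quantitative problem to almost-sure winning inside value classes is an established technique. Chatterjee, Henzinger and Horn~\cite{CHH09} use it for prefix-independent properties, and Doyen, Gaba and Guha~\cite{DGG25} for real payoffs; they guess and verify the vector of values. Our Lemmas~\ref{lem:sound} and~\ref{lem:complete} are a variant of that technique in which no value is guessed. Bouyer et al.~\cite{BORV21} lift finite-memory optimality from MDPs to games for general preference relations. This suggests another route to determinacy in the $\omega$-regular case, but not for objectives that need infinite memory. Our use of a small parameter is in the spirit of Blackwell optimality~\cite{Bla62}.

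(c) Evaluating shallow circuits in small space goes back to Borodin~\cite{Bor77}. Simulating priorities by small stopping probabilities is the idea of~\cite{GZ07,CF11}. Simple stochastic games have recently been solved in quasipolynomial time~\cite{OAI26,SF26}. Applied to the unfolded stages, these algorithms give exponential time, but not polynomial space.

\paragraph{Structure of this paper.}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:stage} solves a single stage. Section~\ref{sec:general} combines the stages and derives the main results. Section~\ref{sec:aut} treats automata and LTL, and Section~\ref{sec:conc} concludes. Every proof marked as a sketch is given in full in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsubsection{Notation.}
For $y,z\in\R^n$ we write $y\lle z$ if $y=z$, or if $y_i<z_i$ at the first index where they differ. Maxima, minima, suprema and infima of vectors refer to this order. A countable convex combination of bounded vectors $\lge0$ is again $\lge0$, as one sees from the first coordinate in which some term is non-zero. For an infinite word $\pi$, $\Occ(\pi)$ is the set of its letters and $\Inf(\pi)$ the set of letters that occur infinitely often. Numbers in inputs are rational and written in binary.

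\subsection{Basic Definitions}

\subsubsection{Games and Strategies.}
An SG is a tuple $\G=(S_\square,S_\lozenge,\Act,P)$. The finite set $S=S_\square\uplus S_\lozenge$ consists of the states of $\Max$ and of $\Min$. Each state $s$ has a finite non-empty set $\Act(s)$ of actions, and $P(s,a,\cdot)$ is a distribution on $S$. The states in its support are the \emph{successors} of $(s,a)$. A strategy maps each history of states and actions that ends in a state of its player to a distribution over the available actions. It is \emph{deterministic} if it does not randomize, and \emph{MD} if in addition it depends only on the current state. Strategies $\sigma$ of $\Max$ and $\tau$ of $\Min$ and a state $s$ induce a probability measure $\PP_s^{\sigma,\tau}$ on plays, with expectation $\EE_s^{\sigma,\tau}$.

\subsubsection{Properties.}
A \emph{property} is a Borel set $\Omega\subseteq S^\omega$. The property $\Reach(U)$ asks for a visit to $U$, and $\Safe(U)$ is its complement. A \emph{parity} property labels states with integer priorities and asks that the least priority seen infinitely often be even.

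A \emph{circuit property} is given by a Boolean circuit that decides membership of $\pi$ from the characteristic vectors of $\Occ(\pi)$ and $\Inf(\pi)$. Every Boolean combination of reachability and B\"uchi conditions has such a description of polynomial size.

The \emph{residuals} of $\Omega$ are the sets $u^{-1}\Omega=\{\pi\mid u\pi\in\Omega\}$ for $u\in S^*$. An $\omega$-regular property has finitely many residuals. A property, or a function on $S^\omega$, is \emph{prefix-independent} if it is invariant under adding and removing finite prefixes. Such a property has one residual.

\subsection{Stochastic Lexicographic Games}

\begin{definition}[Lex-Objective and Lex-Value]
A \emph{lex-objective} is a vector $\Obj=(\Omega_1,\dots,\Omega_n)$ of properties. Its \emph{lex-value} at $s$ is
\[
\vv(s)=\sup_\sigma\inf_\tau\PP_s^{\sigma,\tau}(\Obj)\in[0,1]^n,
\]
where $\PP_s^{\sigma,\tau}(\Obj)$ is the vector of the $n$ probabilities. The \emph{lex-game decision problem} asks, given $\G$, $\Obj$, $s_0$ and $z\in(\Q\cap[0,1])^n$, whether $\vv(s_0)\lge z$.
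\end{definition}

More generally, let $F\colon S^\omega\to\R^n$ be a bounded Borel payoff. A pair $(\sigma^*,\tau^*)$ is a \emph{saddle point at $s$ with value $y$} if
\[
\EE_s^{\sigma,\tau^*}F\ \lle\ y\ \lle\ \EE_s^{\sigma^*,\tau}F\qquad\text{for all }\sigma,\tau .
\]
We then call $\sigma^*$ and $\tau^*$ \emph{lex-optimal}. If $F$ is the indicator vector of $\Obj$, a saddle point gives $y=\vv(s)=\inf_\tau\sup_\sigma\PP_s^{\sigma,\tau}(\Obj)$, that is, \emph{determinacy}.

\subsection{Known Results on Single Objectives}

We use the following facts about finite SGs.
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item For a bounded Borel payoff $F\colon S^\omega\to\R$, every state has a value $\val(s)=\sup_\sigma\inf_\tau\EE_s^{\sigma,\tau}F=\inf_\tau\sup_\sigma\EE_s^{\sigma,\tau}F$~\cite{Mar98,MS98}.
\item For a prefix-independent property, both players have deterministic optimal strategies~\cite{GH10}. If some state has value less than $1$, then some state has value $0$~\cite{Cha07}.
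\item For parity and for reachability properties, both players have MD strategies that are optimal from every state~\cite{CJH04,Con92}.
\end{enumerate}
A player \emph{wins almost surely in} a game if it can win with probability $1$ from \emph{every} state. By (K2), for a prefix-independent property, either a given player wins almost surely in the game, with a deterministic strategy, or the opponent can win with probability $1$ from some state.

\section{Lexicographic SGs with Prefix-Independent Objectives}\label{sec:stage}

We first solve games with a prefix-independent payoff and with terminal states. In Section~\ref{sec:general} the terminals will stand for later stages.

\begin{definition}[Stage Game]
A \emph{stage game} consists of an SG $\G$, a set $T\subsetneq S$ of \emph{terminals} with payoffs $x_t\in\R^n$, a finite set $K\subseteq\R^n$, and a prefix-independent Borel function $f\colon N^\omega\to K$, where $N=S\setminus T$. The payoff $F(\pi)$ is $x_t$ if $t$ is the first terminal on $\pi$, and $f(\pi)$ if $\pi$ has no terminal.
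\end{definition}

\subsection{Characterizing Optimal Strategies}

A certificate groups the states into classes. In each class, $\Max$ promises a certain payoff in case the play settles there. The symbol $\top$ is larger than every vector, so promising $\top$ means that the play will not settle there.

\begin{definition}[Certificate]
Consider data $\alpha$ consisting of an ordered partition $C_1,\dots,C_k$ of $N$, thresholds $c_1,\dots,c_k\in K\cup\{\top\}$, and non-empty sets $A(s)\subseteq\Act(s)$ of \emph{permitted} actions for $s\in N$, with $A(s)=\Act(s)$ at states of $\Min$. An \emph{exit} of $C_j$ is a pair $(s,a)$ with $s\in C_j$ and $a\in A(s)$ that has a successor outside $C_j$.

The \emph{local game} $\HH_j$ consists of $C_j$ with the permitted actions and a new sink $\checkmark$, to which every exit is redirected with probability $1$. The prefix-independent property $W_j$ consists of the words that contain $\checkmark$ infinitely often or have a suffix $\pi\in C_j^\omega$ with $f(\pi)\lge c_j$. We call $\alpha$ a \emph{certificate} if, for all $j$:
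\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item every exit of $C_j$ has a successor in $T\cup C_{j+1}\cup\dots\cup C_k$;
\item $\Max$ wins $W_j$ almost surely in $\HH_j$.
\end{enumerate}
\end{definition}

There are finitely many certificates, and their definition does not mention the payoffs $x_t$. Fix a deterministic winning strategy in each $\HH_j$. The strategy $\sigma_\alpha$ does the following at the start and after every exit, whoever played it: it forgets the past and starts the winning strategy of the current class.

\begin{definition}[Reply]
A \emph{reply} $\beta$ to a certificate $\alpha$ selects, for each class $C_j$, either an exit of $C_j$ or, if $c_j\neq\top$, the option \emph{stop}. It defines a Markov chain on the classes. From a class with a selected exit, the chain draws a successor of that exit and moves to its class, or ends with payoff $x_t$ if the successor is a terminal $t$. In a class $C_j$ with \emph{stop}, it ends with payoff $c_j$. We write $L_{\alpha,\beta}(s)$ for the expected payoff from the class of $s$.
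\end{definition}

Replies exist, since by (C2) a class with threshold $\top$ has an exit. By (C1) the chain ends almost surely. Hence
\begin{equation}\label{eq:affine}
L_{\alpha,\beta}(s)=\sum_{t\in T}p_t\,x_t+\sum_{j\text{ stops}}q_j\,c_j ,
\end{equation}
where the absorption probabilities $p_t,q_j$ sum to $1$. They can be computed from $\G,\alpha,\beta,s$ in polynomial time by Gaussian elimination.

\begin{example}[Certificates]
Let $N=\{s\}$. In $s$, $\Max$ may loop, and looping forever pays $(0,1)$. Or it may toss a fair coin between terminals with payoffs $(1,0)$ and $(0,\frac12)$. Permitting only the loop, with threshold $(0,1)$, is a certificate that guarantees $(0,1)$. Permitting both actions, with threshold $\top$, is a certificate that guarantees $(\frac12,\frac14)$. Here (C2) is what forces $\sigma_\alpha$ to toss the coin eventually. \qee
\end{example}

The next two lemmas concern real payoffs.

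\begin{lemma}[Soundness]\label{lem:sound}
Let $n=1$. For every certificate $\alpha$, every $s\in N$ and every $\tau$, we have $\EE_s^{\sigma_\alpha,\tau}F\geq\min_\beta L_{\alpha,\beta}(s)$.
\end{lemma}
\begin{proof}[Sketch]
For a best reply $\beta$, the function $L_{\alpha,\beta}$ is a submartingale along the play. By (C1) only finitely many exits are played, and by (C2) the last promise is kept. See Appendix~\ref{app:sound}. \qed
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
Let $n=1$. There is a certificate $\alpha$ such that $L_{\alpha,\beta}(s)\geq\val(s)$ for all replies $\beta$ and all $s\in N$.
\end{lemma}
\begin{proof}[Sketch]
Take the value classes in increasing order, permit the optimal actions, and round the values up to $K\cup\{\top\}$. If (C2) failed, $\Min$ could hold some state strictly below its value. See Appendix~\ref{app:complete}. \qed
\end{proof}

\subsection{A Formula for the Lex-Value}

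\begin{theorem}\label{thm:formula}
Every stage game has a pair of deterministic strategies that is a saddle point at each $s\in N$, with value
\begin{equation}\label{eq:formula}
\vv(s)=\max_\alpha\min_\beta L_{\alpha,\beta}(s).
\end{equation}
The strategy of $\Max$ can be taken to be $\sigma_\alpha$ for a certificate $\alpha$, and symmetrically for $\Min$.
\end{theorem}
\begin{proof}
Put $\lambda_\varepsilon(y)=\sum_{i=1}^n\varepsilon^iy_i$. Let $Z$ be the finite set consisting of $K$ and all vectors $L_{\alpha,\beta}(s)$. Choose $\varepsilon_0>0$ such that $\lambda_\varepsilon$ is strictly increasing on $(Z,\lle)$ for all $0<\varepsilon\leq\varepsilon_0$.

For such $\varepsilon$, consider the stage game with the real payoff $\lambda_\varepsilon\circ F$, and let $\val_\varepsilon$ be its value. Since $\lambda_\varepsilon$ preserves the order on $K$, this game has the same certificates, properties $W_j$, strategies $\sigma_\alpha$ and replies as the original one. By linearity, its replies yield $\lambda_\varepsilon(L_{\alpha,\beta}(s))$. Define $\vv$ by~\eqref{eq:formula}. Lemmas~\ref{lem:sound} and~\ref{lem:complete} give
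\[
\val_\varepsilon(s)=\max_\alpha\min_\beta\lambda_\varepsilon(L_{\alpha,\beta}(s))=\lambda_\varepsilon(\vv(s)).
\]

Let $\alpha$ be the certificate that Lemma~\ref{lem:complete} provides for $\varepsilon_0$. Then $\min_\beta L_{\alpha,\beta}(s)=\vv(s)$ for all $s$. So by Lemma~\ref{lem:sound}, for every $\tau$ and \emph{every} $\varepsilon\leq\varepsilon_0$,
\[
\lambda_\varepsilon(\EE_s^{\sigma_\alpha,\tau}F)\geq\lambda_\varepsilon(\vv(s)).
\]
Fixing $\tau$ and letting $\varepsilon\to0$ gives $\EE_s^{\sigma_\alpha,\tau}F\lge\vv(s)$.

Now swap the players and negate the payoffs. The same argument gives a deterministic $\tau^*$ and vectors $\vv'(s)$ with $\EE_s^{\sigma,\tau^*}F\lle\vv'(s)$ for all $\sigma$. By (K1) it also gives $\lambda_\varepsilon(\vv'(s))=\val_\varepsilon(s)$ for all small $\varepsilon$. The polynomials $\lambda_\varepsilon(\vv'(s))$ and $\lambda_\varepsilon(\vv(s))$ in $\varepsilon$ thus agree on an interval, so $\vv'=\vv$. \qed
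\end{proof}

\section{General Lexicographic SGs}\label{sec:general}

We now turn to lex-objectives made of circuit properties. We write $\varphi(V,I)\in\{0,1\}^n$ for the output of the $n$ circuits when $\Occ(\pi)=V$ and $\Inf(\pi)=I$.

\subsection{Reducing General Lexicographic SGs to Stage Games}

A stage is the set $V\subseteq S$ of states visited so far. The payoff that remains to be played for is $F_V(\pi)=\varphi(V\cup\Occ(\pi),\Inf(\pi))$.

\begin{lemma}\label{lem:stages}
For all $s\in V\subseteq S$, the payoff $F_V$ has a saddle point at $s$. Its value $\vv(V,s)$ is the value at $s$ of the stage game with
\[
T=S\setminus V,\quad x_t=\vv(V\cup\{t\},t),\quad K=\{0,1\}^n,\quad f(\pi)=\varphi(V,\Inf(\pi)).
\]
In particular, the lex-value at $s_0$ is $\vv(\{s_0\},s_0)$.
\end{lemma}
\begin{proof}
We use induction on $|S\setminus V|$. On plays that stay in $V$ we have $F_V=f$. For $u\in V^*$ and $t\notin V$ we have $F_V(ut\pi)=F_{V\cup\{t\}}(t\pi)$.

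Let $\Max$ play its strategy from Theorem~\ref{thm:formula} until a terminal $t$ is reached, and then a lex-optimal strategy for $F_{V\cup\{t\}}$ from $t$. Given any history that ends at a first terminal $t$, the conditional expectation of $F_V$ is $\lge x_t$. Summing over these histories shows that the expectation of $F_V$ is lexicographically at least that of the stage payoff, and hence at least the stage value. The argument for $\Min$ is symmetric. \qed
\end{proof}

\subsection{Algorithm in Polynomial Space}

To evaluate~\eqref{eq:formula} we must recognize certificates and compute with long numbers. The first task amounts to solving stochastic Muller games, which are known to be in $\cc{PSPACE}$~\cite{Cha12}. We include a proof for conditions given by circuits.

\begin{lemma}\label{lem:as}
Given an SG $\HH$ and a circuit for a family $\mathcal F$ of sets of states, one can decide in polynomial space whether $\Max$ wins $\{\pi\mid\Inf(\pi)\in\mathcal F\}$ almost surely in $\HH$.
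\end{lemma}
\begin{proof}[Sketch]
A recursion over traps in the style of Zielonka~\cite{Zie98} has linear depth. See Appendix~\ref{app:as}. \qed
\end{proof}

\begin{definition}[Lex-Circuit]
A \emph{lex-circuit} is an acyclic circuit over $\Q_{\geq0}^n$. Each gate is a constant, or computes $\max(y',y'')$, $\min(y',y'')$ or $(py'+p'y'')/q$ from two predecessors, where $p,p'\geq0$ and $q\geq1$ are integers. A family of lex-circuits, one for each input word, is \emph{shallow} if:
\begin{itemize}
\item $n$, the depth, and the lengths of all gate names, constants and coefficients are polynomial in the input length;
\item the type, predecessors, constant and coefficients of a gate are computable in polynomial space from the input and the name of the gate.
\end{itemize}
\end{definition}

We represent the value of a gate $g$ by natural numbers $a_0(g),\dots,a_n(g)$, standing for the vector $(a_1/a_0,\dots,a_n/a_0)$. Fractions are never reduced. A maximum or minimum gate copies the representation of the selected predecessor, the first one in case of a tie. A linear gate with predecessors $g',g''$ has, for $1\leq i\leq n$,
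\begin{equation}\label{eq:rep}
a_i(g)=p\,a_i(g')\,a_0(g'')+p'\,a_i(g'')\,a_0(g'),\qquad a_0(g)=q\,a_0(g')\,a_0(g'').
\end{equation}

\begin{algorithm}[t]
\caption{Compute bit $m$ of the integer $a_i(g)$}\label{alg}
\begin{algorithmic}[1]
\Procedure{Bit}{$g,i,m$} \Comment{Bits of predecessors are recomputed at every use.}
\If{$g$ is a constant}
\State \Return bit $m$ of $a_i(g)$
\ElsIf{$g$ is a linear gate}
\State \Return bit $m$ of the integer in~\eqref{eq:rep}, by schoolbook arithmetic
\Else
\State compare $a_j(g')\,a_0(g'')$ with $a_j(g'')\,a_0(g')$ for $j=1,\dots,n$
\State $h\gets$ the predecessor that $g$ selects
\State \Return \Call{Bit}{$h,i,m$}
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:eval}
In a shallow family of lex-circuits, the values of two given gates can be compared with respect to $\lle$ in polynomial space.
\end{lemma}
\begin{proof}
By~\eqref{eq:rep}, each level of the circuit at most doubles the bit length and adds a polynomial term. So all integers that occur, including intermediate products, have at most $\Lambda=2^{\mathrm{poly}}$ bits. A bit position therefore has a description of polynomial length.

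Suppose that the bits of two such integers are available on request. Bit $m$ of their sum or product is found by going through the columns $0,\dots,m$ of the schoolbook method. This keeps only counters and the current column sum including the carry, which is at most $2\Lambda$. A comparison scans the bits from the most significant one. Each of these operations uses $O(\log\Lambda)$ space.

One call of Algorithm~\ref{alg} nests a constant number of these operations, so it uses polynomial space apart from its recursive calls. The recursion depth is at most the depth of the circuit. Two gates are compared as in Line~7. \qed
\end{proof}

\subsection{Theoretical Implications: Determinacy and Complexity}

\begin{theorem}[Determinacy]\label{thm:det}
If each $\Omega_i$ is Borel and has finitely many residuals, then for all $s\in S$
\[
\sup_\sigma\inf_\tau\PP_s^{\sigma,\tau}(\Obj)=\inf_\tau\sup_\sigma\PP_s^{\sigma,\tau}(\Obj),
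\]
and both players have deterministic lex-optimal strategies.
\end{theorem}
\begin{proof}
Form the finite SG with states $(s,R)$, where $R=(R_1,\dots,R_n)$ and $R_i$ is a residual of $\Omega_i$. A move of $\G$ from $s$ to $s'$ leads from $(s,R)$ to $(s',s^{-1}R)$. Histories of $\G$ from $s$ correspond bijectively to histories of the product from $(s,\Obj)$.

For a word $(s_0,R^0)(s_1,R^1)\dots$, let $f_i=1$ if $s_ms_{m+1}\dots\in R^m_i$ for all but finitely many $m$, and $f_i=0$ otherwise. Then $f$ is Borel and prefix-independent. On a play of the product, this membership holds for one $m$ if and only if it holds for all $m$. So on plays from $(s,\Obj)$, the function $f$ is the indicator vector of $\Obj$. Apply Theorem~\ref{thm:formula} with $T=\emptyset$. \qed
\end{proof}

\begin{example}[Borel objectives are not determined]
Consider a one-player game in which the player may stay in a state as long as it likes. If it leaves after $k$ rounds, a fair coin is tossed forever, and the play is a \emph{success} if one of the first $k$ tosses is heads. Never leaving is a failure. The success probability $g$ is less than $1$ for every strategy, and its supremum is $1$.

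Now let a fair coin choose between a copy of this game owned by $\Max$ and a copy owned by $\Min$. Let $\Omega_1$ consist of the successes of the first copy and the failures of the second, and let $\Omega_2$ be arbitrary. Then $\PP^{\sigma,\tau}(\Omega_1)=(g(\sigma)+1-g(\tau))/2$. Neither player can guarantee $\frac12$, although both come arbitrarily close. Hence $\sup\inf=(\frac12,0)$ and $\inf\sup=(\frac12,1)$. \qee
\end{example}

\begin{theorem}[Complexity]\label{thm:pspace}
The lex-game decision problem is $\cc{PSPACE}$-complete, both for reachability-safety objectives and for arbitrary circuit properties.
\end{theorem}
\begin{proof}
Hardness for reachability objectives is shown in~\cite[Thm.~4]{CKWW20}, by reduction from~\cite{RRS17}. For membership, we build a shallow lex-circuit with a gate of value $\vv(V,s)$ for all $s\in V\subseteq S$, following Lemma~\ref{lem:stages} and~\eqref{eq:formula}.

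Since $K=\{0,1\}^n$, certificates and replies can be encoded by bit strings of a common polynomial length $\ell$. The gate $(V,s)$ is the root of a complete binary tree of maximum gates, with leaves indexed by $\alpha\in\{0,1\}^\ell$.
\begin{itemize}
\item If $\alpha$ is not a certificate of stage $V$, its leaf is the constant $(0,\dots,0)$. Otherwise it is the root of a complete binary tree of minimum gates, with leaves indexed by $\beta\in\{0,1\}^\ell$.
\item If $\beta$ is not a reply to $\alpha$, its leaf is the constant $(1,\dots,1)$. Otherwise it computes~\eqref{eq:affine} by a chain of at most $|S|$ linear gates, from the constant $\sum_jq_jc_j$ and the gates $(V\cup\{t\},t)$ with $t\notin V$.
\end{itemize}
All values lie in $[0,1]^n$, so the dummy leaves do not affect any maximum or minimum. By induction on $|S\setminus V|$, the gate $(V,s)$ has value $\vv(V,s)$.

The set $V$ grows from one stage to the next, so the depth is $O(|S|(\ell+|S|))$. A gate is named by $V$, $s$, prefixes of $\alpha$ and $\beta$, and a position in the chain. Condition (C1), being a reply, and the coefficients in~\eqref{eq:affine} take polynomial time. Condition (C2) is decided by Lemma~\ref{lem:as}: a play of $\HH_j$ with infinity set $I$ lies in $W_j$ if and only if $\checkmark\in I$ or $\varphi(V,I)\lge c_j$. So the family is shallow. By Lemma~\ref{lem:eval} we can compare the gate $(\{s_0\},s_0)$ with the constant $z$. \qed
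\end{proof}

Lexicographic parity, Rabin, Streett and Muller games are $\cc{PSPACE}$-hard even without chance~\cite{BHR18}. So Theorem~\ref{thm:pspace} is tight for each of these classes too. Next we show that the long numbers are not an artefact of our representation.

\begin{theorem}[Bit Complexity]\label{thm:bits}
For every $n\geq2$ there is an MDP with $4n+3$ states and probabilities of $O(n)$ bits, with $n$ safety objectives followed by one reachability objective, whose lex-value at the initial state is
\[
\Big(\tfrac12,\dots,\tfrac12,\ 1-2^{-n}\sum_{m=1}^{2^n}\tfrac1m\Big).
\]
In lowest terms, the denominator of the last entry has $\Theta(2^n)$ bits.
\end{theorem}
\begin{proof}
Let $M=2^n$. The states are $u_0,\dots,u_n$, two sinks $\mathit{goal}$ and $\mathit{fail}$, and $b_j,d_j,e_j$ for $0\leq j<n$. The initial state is $u_0$.
\begin{itemize}
\item From $u_j$ with $j<n$, a fair coin leads to $u_{j+1}$ either directly or through $b_j$.
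\item From $u_n$, the play moves to $d_j$ with probability $2^j/M$, and to $\mathit{fail}$ with probability $1/M$.
\item In $d_j$, $\Max$ either returns to $u_n$ or moves to $e_j$, which leads to $\mathit{goal}$.
\end{itemize}
The objectives are $\Safe(\{b_j,e_j\})$ for $j=0,\dots,n-1$, followed by $\Reach(\{\mathit{goal}\})$.

Safety objective $j$ has probability at most $\frac12$. Equality holds if and only if, almost surely, $e_j$ is visited only when $b_j$ was. $\Max$ can achieve this for all $j$ at once, so a lex-optimal strategy does.

Let $J$ be the set of $j$ for which $b_j$ was visited. The number $m=\sum_{j\in J}2^j$ is uniform on $\{0,\dots,M-1\}$. Under the above restriction, reaching $\mathit{goal}$ requires a visit to some $d_j$ with $j\in J$ before $\mathit{fail}$. Given $J$, this has probability $m/(m+1)$, and moving to $e_j$ at the first such visit attains it. Averaging over $m$ gives the stated value.

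Every prime in $(M/2,M]$ is odd and divides exactly one of $1,\dots,M$, so it divides the reduced denominator. That denominator in turn divides $M\cdot\mathrm{lcm}(1,\dots,M)$. By the prime number theorem, both the product of these primes and this least common multiple are $2^{\Theta(M)}$. \qed
\end{proof}

\section{Objectives Given by Automata and Formulas}\label{sec:aut}

The product of a game with several automata can have exponentially long paths, so the depth bound of Section~\ref{sec:general} is lost. We reduce instead to the problem $\cc{SSG}$: given an SG with a single reachability objective, a state and a rational $y$, is the value at least $y$? We use the following recent result.
\begin{enumerate}[label=(K\arabic*),leftmargin=*,start=4]
\item $\cc{SSG}$ is decidable in deterministic time $2^{(\log L)^{O(1)}}$ on inputs of length $L$~\cite{OAI26,SF26}.
\end{enumerate}

A \emph{priority objective} is given by maps $d\colon S\to\{1,\dots,D\}$ with $D\leq|S|$ and $r\colon\{1,\dots,D\}\to\{0,1\}^n$. It is the lex-objective with indicator vector $r(\min d(\Inf(\pi)))$.

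\begin{lemma}\label{lem:ssg}
For priority objectives, both players have MD lex-optimal strategies, and the lex-game decision problem reduces to $\cc{SSG}$ by a polynomial-time many-one reduction.
\end{lemma}
\begin{proof}[Sketch]
Each $W_j$ is a parity property, so $\sigma_\alpha$ can be chosen MD. For the reduction, the play stops in state $s$ with probability $\delta^{d(s)}$ and is then won with probability $\lambda_\varepsilon(r(d(s)))$. Parameters $\delta\ll\varepsilon$ of polynomial length suffice. See Appendix~\ref{app:ssg}. \qed
\end{proof}

\begin{theorem}\label{thm:aut}
For $\omega$-regular lex-objectives, both players have deterministic finite-memory lex-optimal strategies. The lex-game decision problem is:
\begin{enumerate}
\item polynomial-time many-one equivalent to $\cc{SSG}$ for reachability-safety objectives, if $n=O(\log L)$ or all target states are sinks;
\item $\cc{EXPTIME}$-complete if each $\Omega_i$ is given by a deterministic parity automaton;
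\item $\cc{2EXPTIME}$-complete if each $\Omega_i$ is given by an LTL formula.
\end{enumerate}
\end{theorem}
\begin{proof}[Sketch]
A product with a deterministic monitor yields a priority objective. In the three cases the product has polynomial, exponential and doubly exponential size. Lemma~\ref{lem:ssg} and (K4) give the upper bounds. The lower bounds in 2 and 3 already hold without chance. See Appendix~\ref{app:aut}. \qed
\end{proof}

\section{Conclusion and Future Work}\label{sec:conc}

We have shown that SGs with lexicographic reachability-safety objectives are $\cc{PSPACE}$-complete, although their values can be exponentially long. The bound extends to all Boolean combinations of reachability and B\"uchi conditions, and determinacy extends to all Borel objectives with finitely many residuals.

Two directions remain open. First, our proof needs a prefix-independent payoff with finite range, so it does not cover lexicographic combinations of expected mean payoffs. Second, Algorithm~\ref{alg} saves space by recomputation and is not meant for practical use. A practical method for $\omega$-regular objectives might search for certificates by strategy improvement.

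\begin{thebibliography}{99}
\bibitem{ALM03} Alur, R., La Torre, S., Madhusudan, P.: Playing games with boxes and diamonds. In: CONCUR (2003)
\bibitem{Bla62} Blackwell, D.: Discrete dynamic programming. Ann. Math. Statist. 33 (1962)
\bibitem{Bor77} Borodin, A.: On relating time and space to size and depth. SIAM J. Comput. 6 (1977)
\bibitem{BORV21} Bouyer, P., Oualhadj, Y., Randour, M., Vandenhove, P.: Arena-independent finite-memory determinacy in stochastic games. In: CONCUR (2021). arXiv:2102.10104
\bibitem{BHR18} Bruy\`ere, V., Hautem, Q., Raskin, J.-F.: Parameterized complexity of games with monotonically ordered $\omega$-regular objectives. In: CONCUR (2018). arXiv:1707.05968
\bibitem{CKS81} Chandra, A.K., Kozen, D., Stockmeyer, L.J.: Alternation. J. ACM 28 (1981)
\bibitem{Cha07} Chatterjee, K.: Concurrent games with tail objectives. Theor. Comput. Sci. 388 (2007)
\bibitem{Cha12} Chatterjee, K.: The complexity of stochastic M\"uller games. Inf. Comput. 211 (2012)
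\bibitem{CF11} Chatterjee, K., Fijalkow, N.: A reduction from parity games to simple stochastic games. In: GandALF (2011)
\bibitem{CHH09} Chatterjee, K., Henzinger, T.A., Horn, F.: Stochastic games with finitary objectives. In: MFCS (2009)
\bibitem{CJH04} Chatterjee, K., Jurdzi\'nski, M., Henzinger, T.A.: Quantitative stochastic parity games. In: SODA (2004)
\bibitem{CKMWW23} Chatterjee, K., Katoen, J.-P., Mohr, S., Weininger, M., Winkler, T.: Stochastic games with lexicographic objectives. Formal Methods Syst. Des. (2023). doi:10.1007/s10703-023-00411-4
\bibitem{CKWW20} Chatterjee, K., Katoen, J.-P., Weininger, M., Winkler, T.: Stochastic games with lexicographic reachability-safety objectives. In: CAV (2020). arXiv:2005.04018
\bibitem{Con92} Condon, A.: The complexity of stochastic games. Inf. Comput. 96 (1992)
\bibitem{DGG25} Doyen, L., Gaba, P., Guha, S.: Expectation in stochastic games with prefix-independent objectives. In: CONCUR (2025). arXiv:2405.18048
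\bibitem{FH10} Fijalkow, N., Horn, F.: The surprising complexity of generalized reachability games. arXiv:1010.2420 (2010)
\bibitem{GH10} Gimbert, H., Horn, F.: Optimal strategies in perfect-information stochastic games with tail winning conditions. arXiv:0811.3978 (2008)
\bibitem{GZ07} Gimbert, H., Zielonka, W.: Perfect information stochastic priority games. In: ICALP (2007)
\bibitem{GLM26} Graf, M., Lin, A., Majumdar, R.: Solving qualitative multi-objective stochastic games. arXiv:2602.12927 (2026)
\bibitem{GH82} Gurevich, Y., Harrington, L.: Trees, automata, and games. In: STOC (1982)
\bibitem{MS98} Maitra, A., Sudderth, W.: Finitely additive stochastic games with Borel measurable payoffs. Int. J. Game Theory 27 (1998)
\bibitem{Mar98} Martin, D.A.: The determinacy of Blackwell games. J. Symb. Log. 63 (1998)
\bibitem{OAI26} OpenAI: Turn-based stochastic mean-payoff games in deterministic quasipolynomial time. Preprint, \texttt{github.com/openai/math} (2026)
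\bibitem{Pit07} Piterman, N.: From nondeterministic B\"uchi and Streett automata to deterministic parity automata. Log. Methods Comput. Sci. 3 (2007)
\bibitem{RRS17} Randour, M., Raskin, J.-F., Sankur, O.: Percentile queries in multi-dimensional Markov decision processes. Formal Methods Syst. Des. 50 (2017)
\bibitem{SF26} Soleymani, A., Farina, G.: A quasipolynomial algorithm for $\ell_\infty$ contractions. arXiv:2610.30122 (2026)
\bibitem{VW94} Vardi, M.Y., Wolper, P.: Reasoning about infinite computations. Inf. Comput. 115 (1994)
\bibitem{Zie98} Zielonka, W.: Infinite games on finitely coloured graphs with applications to automata on infinite trees. Theor. Comput. Sci. 200 (1998)
\end{thebibliography}

\appendix
\section{Appendix -- Full Proofs}

Throughout, $p_{\min}$ is the least positive transition probability of the game.

\subsection{Proof of Lemma~\ref{lem:sound} (Soundness of certificates)}\label{app:sound}

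Choose a reply $\beta$ that minimizes $\sum_{s\in N}L_{\alpha,\beta}(s)$. Put $w=L_{\alpha,\beta}$ on $N$ and $w(t)=x_t$ on $T$. The function $w$ has a constant value $w_j$ on $C_j$. We claim that
\begin{equation}\label{eq:sub}
w_j\leq c_j\qquad\text{and}\qquad w_j\leq\sum_{s'}P(s,a,s')\,w(s')\quad\text{for every exit $(s,a)$ of $C_j$.}
\end{equation}
Otherwise, change $\beta$ at $C_j$ to the option that violates~\eqref{eq:sub}, and call the new reply $\beta'$. In the chain of $\beta'$, one step does not increase the expectation of $w$, and from $C_j$ it strictly decreases it. This chain ends almost surely. So $L_{\alpha,\beta'}\leq w$, with strict inequality on $C_j$, which contradicts the choice of $\beta$.

Fix $\tau$ and $s$, and let $X_0,X_1,\dots$ be the play under $(\sigma_\alpha,\tau)$, stopped at $T$. Only permitted actions are played. A permitted action that is not an exit keeps the play in its class. Together with~\eqref{eq:sub}, this makes $w(X_m)$ a bounded submartingale.

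By (C1), each exit leads to $T$ or to a class of larger index with probability at least $p_{\min}$, and $k$ consecutive exits of this kind reach $T$. So almost surely only finitely many exits are played.

Consider a history at which $\sigma_\alpha$ starts its strategy for $\HH_j$. Until the next exit, the continuation is distributed as a play of $\HH_j$ under that strategy. By (C2) and prefix-independence, the event that no further exit is played and $f<c_j$ has conditional probability $0$. There are countably many such histories.

Hence, almost surely, either the play reaches a terminal $t$ and $F=x_t=w(t)$, or it settles in some $C_j$ and $F\geq c_j\geq w_j$. In both cases $F\geq\lim_m w(X_m)$. Therefore $\EE_s^{\sigma_\alpha,\tau}F\geq w(s)=L_{\alpha,\beta}(s)$. \qed

\subsection{Proof of Lemma~\ref{lem:complete} (Completeness of certificates)}\label{app:complete}

The value exists by (K1), and $\val(t)=x_t$ on $T$. Write $\val(s,a)=\sum_{s'}P(s,a,s')\val(s')$. For $s\in N$ we have $F(s\pi)=F(\pi)$. So $\val(s)$ is the maximum of the $\val(s,a)$ at states of $\Max$, and their minimum at states of $\Min$.

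Let $C_1,\dots,C_k$ be the level sets of $\val$ on $N$, with values $r_1<\dots<r_k$. At states of $\Max$, permit the actions with $\val(s,a)=\val(s)$. Let $c_j$ be the least element of $K\cup\{\top\}$ that is at least $r_j$. Then every exit $(s,a)$ of $C_j$ satisfies $\val(s,a)\geq r_j$.

\emph{Condition (C1).} Suppose that an exit of $C_j$ has no terminal successor. Then it has a successor in $N$ of value different from $r_j$. The average value of its successors is at least $r_j$, so one of them has a larger value and lies in a later class.

\emph{Condition (C2).} Suppose that it fails for $j$. By (K2) there are $s\in C_j$ and a strategy $\tau_0$ in $\HH_j$ under which $W_j$ has probability $0$ from $s$, whatever $\Max$ does. Choose $\eta>0$ such that every element of $K$ below $r_j$ is at most $r_j-\eta$, and every non-permitted pair $(s',a)$ with $s'\in C_j$ has $\val(s',a)\leq r_j-\eta$.

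Define $\tau$ in $\G$ as follows. It follows $\tau_0$ as long as only permitted non-exit actions have been played. If $\Max$ then plays a non-permitted action, $\tau$ switches to an $\eta/2$-optimal strategy from the next state. After an exit it plays arbitrarily.

Let $\sigma$ be any strategy in $\G$. Obtain $\sigma'$ in $\HH_j$ by moving the probability of non-permitted actions to some permitted action. Consider a history from $s$ made of permitted non-exit actions, possibly followed by the choice of one exit. It is at least as likely under $(\sigma',\tau_0)$ as under $(\sigma,\tau)$. The same inequality follows for measurable sets of infinite plays that use only permitted non-exit actions. Under $(\sigma',\tau_0)$, almost surely no exit is played and $f<c_j$. So under $(\sigma,\tau)$, almost surely one of the following happens.
\begin{itemize}
\item A non-permitted action is played before any exit. Given the history up to this action, the expected payoff is at most $r_j-\eta/2$.
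\item Only permitted non-exit actions are played and $f<c_j$. By the choice of $c_j$ we then have $f<r_j$, so $f\leq r_j-\eta$.
\end{itemize}
Thus $\EE_s^{\sigma,\tau}F\leq r_j-\eta/2$ for every $\sigma$, which contradicts $\val(s)=r_j$.

So $\alpha$ is a certificate. In the chain of any reply $\beta$, an exit does not decrease the expected value, and stopping in $C_j$ pays $c_j\geq r_j$. The chain ends almost surely, so $L_{\alpha,\beta}\geq\val$ on $N$. \qed

\subsection{Proof of Lemma~\ref{lem:as} (Almost-sure winning in polynomial space)}\label{app:as}

Let $Y$ be a player and $\bar Y$ the opponent. A set of states is \emph{good} for $\Max$ if it lies in $\mathcal F$, and good for $\Min$ otherwise. Write $\AS_Y(\HH)$ if $Y$ wins almost surely in $\HH$, and let $Q$ be the state set of $\HH$.

A \emph{$Y$-trap} is a non-empty $U\subseteq Q$ such that every action at a state of $Y$ in $U$ has all its successors in $U$, and every state of $\bar Y$ in $U$ has at least one such action. The subgame $\HH[U]$ keeps the states of $U$ and the actions with all successors in $U$. We prove two equivalences.
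\begin{enumerate}[label=(\alph*)]
\item $\AS_Y(\HH)$ holds if and only if no $Y$-trap $U$ satisfies $\AS_{\bar Y}(\HH[U])$.
\item If $Q$ is good for $Y$, then $\AS_Y(\HH)$ holds if and only if $\AS_Y(\HH[U])$ holds for all $Y$-traps $U\neq Q$.
\end{enumerate}

For (a), a winning strategy of $\bar Y$ in $\HH[U]$ also wins in $\HH$ from $U$. Conversely, suppose that $\AS_Y(\HH)$ fails. By (K2), the set $U$ of states from which $\bar Y$ can win with probability $1$ is non-empty. By prefix-independence, such a strategy still wins with probability $1$ after every history compatible with it. So all these histories end in $U$. Hence $U$ is a $Y$-trap and $\AS_{\bar Y}(\HH[U])$ holds.

For (b), the ``only if'' direction holds because $Y$ keeps all its actions in $\HH[U]$. For the converse, fix $q\in Q$ and let $D_0=\{q\}$. Obtain $D_{m+1}$ from $D_m$ by adding the states of $Y$ at which some action has a successor in $D_m$, and the states of $\bar Y$ at which every action has one. The set $U_q=Q\setminus\bigcup_mD_m$ is empty or a $Y$-trap different from $Q$.

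Player $Y$ takes the states of $Q$ as targets in cyclic order, and moves to the next target whenever the current target $q$ is visited. In $D_{m+1}\setminus D_m$ it plays an action with a successor in $D_m$. In $U_q$ it plays a winning strategy of $\HH[U_q]$. It restarts this strategy when the target changes, when the play enters $U_q$, and when $\bar Y$ plays an action outside $\HH[U_q]$.

If the target changes infinitely often, then $\Inf(\pi)=Q$ and $Y$ wins. Otherwise some target $q$ stays forever. Every visit outside $U_q$, and every action at $U_q$ outside $\HH[U_q]$, is followed by a visit to $q$ within $|Q|$ steps with probability at least $p_{\min}^{|Q|}$. So on these plays, almost surely, such events occur only finitely often. After the last restart the play follows a winning strategy of $\HH[U_q]$. There are countably many histories at which this restart can occur, so $Y$ wins almost surely.

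To decide $\AS_Y(\HH)$, use (b) if $Q$ is good for $Y$, and (a) otherwise. In the latter case $Q$ is good for $\bar Y$, so the call with $U=Q$ is evaluated by (b). The state set thus shrinks at least at every second level of the recursion. Each level stores one set of states and evaluates the circuit once. \qed

\subsection{Proof of Lemma~\ref{lem:ssg} (Reduction Priority $\rightarrow$ Reachability)}\label{app:ssg}

\emph{Strategies.} Apply Theorem~\ref{thm:formula} with $T=\emptyset$. In $\HH_j$, give $\checkmark$ priority $0$. Give a state $s$ priority $2d(s)$ if $r(d(s))\lge c_j$, and $2d(s)+1$ otherwise. On plays of $\HH_j$, this parity property coincides with $W_j$. By (K3) the local strategies can be chosen MD, and then $\sigma_\alpha$ is MD. The same holds for $\Min$. Writing $u^{\sigma,\tau}=\PP_{s_0}^{\sigma,\tau}(\Obj)$, we get $\vv(s_0)=\max_\sigma\min_\tau u^{\sigma,\tau}$, where from now on $\sigma$ and $\tau$ range over MD strategies.

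\emph{Removing the lexicographic order.} Let $m=|S|$, and let $q$ be the product of the denominators of all transition probabilities and all entries of $z$. Each entry of $u^{\sigma,\tau}$ is the probability of reaching a union of bottom strongly connected components (BSCCs) in a Markov chain with $m$ states. By Cramer's rule, all entries of $z$ and of the $u^{\sigma,\tau}$ have denominators at most $B=m!\,q^m$.

Put $\varepsilon=1/(4B^2)$, $\gamma=\varepsilon^{n+1}$ and $\lambda(y)=\sum_i\varepsilon^iy_i$, so that $\lambda$ maps $[0,1]^n$ into $[0,1]$. If two of the above vectors satisfy $y<_{\mathsf{lex}}y'$ and first differ at index $i$, then
\[
\lambda(y')-\lambda(y)\geq\varepsilon^i\Big(\frac1{B^2}-\frac{\varepsilon}{1-\varepsilon}\Big)\geq2\varepsilon^{i+1}\geq2\gamma .
\]
Hence $\lambda(\vv(s_0))=\max_\sigma\min_\tau\lambda(u^{\sigma,\tau})$. This number is at least $\lambda(z)$ if $\vv(s_0)\lge z$, and at most $\lambda(z)-2\gamma$ otherwise.

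\emph{Removing the priorities.} Put $\theta=p_{\min}^m$ and $\delta=\gamma\theta/(4m)$. In the game $\G_\delta$, every action at $s$ \emph{stops} with probability $\delta^{d(s)}$ and otherwise behaves as in $\G$. A stop leads to a target sink with probability $\lambda(r(d(s)))$, and otherwise to a losing sink. All these numbers have polynomial length.

Fix $\sigma,\tau$. Run the Markov chain of $\G$ forever and toss an independent stopping coin at each position. Let $d^*$ be the least priority in the BSCC that the chain enters, and $d'$ the priority at the first stop. Then $\lambda(u^{\sigma,\tau})=\EE[\lambda(r(d^*))]$, and the target in $\G_\delta$ is reached with probability $\EE[\lambda(r(d'))]$. These numbers differ by at most $\PP(d'\neq d^*)$, which we now bound.
\begin{itemize}
\item The expected number of positions outside the BSCCs is at most $m/\theta$. So the probability of a stop there is at most $m\delta/\theta$.
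\item Once a BSCC is entered, cut the run into blocks of $m$ positions. Whatever happened before, a block visits priority $d^*$ with probability at least $\theta$. So it contains a stop with probability at least $\theta\delta^{d^*}$, and the expected number of blocks up to and including the first stop is at most $1/(\theta\delta^{d^*})$. Each block contains a stop of larger priority with conditional probability at most $m\delta^{d^*+1}$. This contributes at most $m\delta/\theta$.
\end{itemize}
So $\PP(d'\neq d^*)\leq2m\delta/\theta=\gamma/2$. By (K3), the value of $\G_\delta$ is also a max-min over MD strategies, so it is within $\gamma/2$ of $\lambda(\vv(s_0))$. Therefore $\vv(s_0)\lge z$ if and only if the value of $\G_\delta$ at $s_0$ is at least $\lambda(z)-\gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:aut} (Automata and LTL)}\label{app:aut}

\emph{Reachability and safety.} Record in the state which of the $n$ target sets have been visited, and give each possible record its own priority. The record is eventually constant and determines the indicator vector. This gives a priority objective on $2^n|S|$ states. If all target states are sinks, no product is needed: give each sink its own priority and all other states a common one. In both cases Lemma~\ref{lem:ssg} applies. Conversely, $\cc{SSG}$ is the case $n=1$, and its target states can be made sinks.

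\emph{Parity automata.} Let the automata have state sets $Q_1,\dots,Q_n$, and run them in parallel with $\G$. Call $(i,p)$ a \emph{colour} if $p$ is a priority of automaton $i$, and let $\kappa$ be the number of colours. Each step emits one colour per automaton.

We add a latest appearance record~\cite{GH82}, that is, a list of all colours together with an index $h$. At each step the emitted colours move to the front of the list, and the others keep their order. The index $h$ is the largest position that an emitted colour held before the move. Let $X$ be the set of the first $h$ colours; it contains the emitted ones.

Let $E$ be the set of colours emitted infinitely often. From some point on, only colours of $E$ are emitted, and they occupy the first $|E|$ positions. From then on $X\subseteq E$. The colour at position $|E|$ stays there until it is emitted, and at that moment $X=E$. So $E$ is the unique largest set $X$ that occurs infinitely often.

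Number the sets $X$ in order of decreasing size, breaking ties arbitrarily, and use these numbers as priorities. Let $r_i$ be $1$ on $X$ if the least $p$ with $(i,p)\in X$ is even, and $0$ otherwise. This is a priority objective that is equivalent to $\Obj$, on a game with at most $|S|\cdot\kappa\cdot\kappa!\cdot\prod_i|Q_i|$ states.

MD strategies in this game are deterministic finite-memory strategies in $\G$. Every $\omega$-regular property has a deterministic parity automaton, so the claim on strategies follows from Lemma~\ref{lem:ssg}. The product has exponential size, so Lemma~\ref{lem:ssg} and (K4) give membership in $\cc{EXPTIME}$.

For hardness we use the standard simulation of an alternating polynomial-space machine~\cite{CKS81}. The game has no chance moves and stores the control state. In each round $\Max$ announces the symbol under the head. Then $\Max$ in existential states, or $\Min$ in universal states, chooses a transition for this symbol. For each tape cell, a safety automaton of polynomial size tracks the head position and the content of that cell, and rejects a wrong announcement about it. One more automaton checks that the accepting state is reached.

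The machine accepts if and only if $\Max$ can force all these properties on every play. By Theorem~\ref{thm:det}, $\Max$ has a deterministic lex-optimal strategy, so this is equivalent to $\vv(s_0)\lge(1,\dots,1)$.

\emph{LTL.} An LTL formula translates into a deterministic parity automaton with doubly exponentially many states and exponentially many priorities~\cite{VW94,Pit07}. The above product then has doubly exponential size. Lemma~\ref{lem:ssg} and (K4) give membership in $\cc{2EXPTIME}$. Hardness holds for $n=1$ and without chance moves~\cite{ALM03}. \qed

\end{document}
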